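\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eo}{\partial_e\Omega}
\newcommand{\hm}{\omega}

\begin{document}

\title[BMO solvability and the maximum principle]{BMO Solvability and Caloric Measure:\\ a Short Proof by the Maximum Principle}
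\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K20, 42B35, 42B37}
\keywords{BMO, caloric measure, parabolic measure, weak-$A_\infty$, maximum principle, Ahlfors-David regularity}

\begin{abstract}
Genschaw and Hofmann proved that, in an open subset of $\ree$ with time-backwards Ahlfors-David regular boundary, BMO-solvability of the initial-Dirichlet problem forces parabolic measure to lie in weak-$A_\infty$. We give a short proof of their theorem, in the same generality. It does not use the Bennewitz--Lewis criterion, or any other self-improvement theorem for weights: the power decay in the weak-$A_\infty$ condition comes directly from the maximum principle, applied in a sublevel set of a solution.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{s1}

For elliptic equations in divergence form, quantitative absolute continuity of elliptic measure can be read off from a Carleson measure estimate for solutions with BMO data. Dindo\v{s}, Kenig and Pipher \cite{DKP} proved that this estimate characterizes the $A_\infty$ property in Lipschitz domains, and Zhao \cite{Z} did the same in uniform domains with Ahlfors-David regular boundary. A parabolic version, in time-varying graph-type domains, is due to Dindo\v{s}, Petermichl and Pipher \cite{DPP}. Without connectivity one cannot expect doubling, and the right conclusion is weak-$A_\infty$. This was obtained by Hofmann and Le \cite{HLe} for elliptic equations, and by Genschaw and Hofmann \cite{GH2} for parabolic ones.

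The argument of \cite{GH2}, which is the only earlier proof of that result known to us, has two halves. The first establishes a ``local ampleness'' property of parabolic measure. It uses a Harnack chain along two parabolic arcs, a square function estimate in parabolic polar coordinates, and a mollified logarithm of a maximal function. The second half passes from ampleness to weak-$A_\infty$ by quoting the main theorem of \cite{GH1}, the parabolic form of a criterion of Bennewitz and Lewis \cite{BL}. That criterion combines a further estimate for parabolic measure with a Gehring-type real variable argument; see \cite{P} and \cite[Section 6]{AH} for recent extensions of the results of \cite{BL}.

Our purpose is to give a direct proof. We shorten the first half, and we replace the second by a one-paragraph application of the maximum principle. No result of \cite{BL,GH1,GH2} is used. From parabolic theory we need only the maximum principle, local boundedness of solutions, and the Gaussian bounds for the fundamental solution. From real analysis we need Vitali's covering lemma and Poincar\'e's inequality on a box.

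We work in an open set $\Omega\subset\ree$, with an operator
\[
L:=\partial_t-\dv A(X,t)\nabla .
\]
The $n\times n$ matrix $A$ is real, measurable and possibly non-symmetric, and satisfies $\langle A\xi,\xi\rangle\geq\lambda|\xi|^2$ and $\|A\|_\infty\le\lambda^{-1}$ for some $\lambda>0$. As in \cite{GH2}, it is understood that the continuous Dirichlet problem for $L$ is solvable, so that the parabolic measure $\hm^{\bX}$ exists.\footnote{Hidalgo-Palencia, Hutcheson and Kasel \cite{HHK} have since shown that this follows from the geometric hypothesis of Theorem \ref{tmain}. We do not need their result.}

The terms in what follows are defined at the end of this section. Let $\Sigma$ be the quasi-lateral boundary of $\Omega$, let $\sigma$ be its surface measure and $R_0$ its parabolic diameter, and let $\delta$ be the distance to the essential boundary. For $\bx=(x,t)\in\Sigma$, put
\[
R(\bx):=\min\Big(R_0,\ \sqrt{t-T_{min}}\big/\big(4\sqrt n\,\big)\Big).
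\]
The initial-Dirichlet problem is called \emph{BMO-solvable} if there is a constant $C_0$ such that, for each $f\in C_c(\Sigma)$, the solution $u$ with lateral data $f$ and zero initial data obeys
\begin{equation}\label{carleson}
\iint_{\Omega\cap Q_r(\bx)}\big(|\nabla u|^2+|\delta\,\partial_t u|^2\big)\,\delta\;dX\,dt\;\le\; C_0\,\|f\|_{BMO}^2\;\sigma\big(\Delta_r(\bx)\big)
\end{equation}
whenever $\bx\in\Sigma$ and $0<r<R(\bx)$.

\begin{theorem}[Genschaw--Hofmann \cite{GH2}]\label{tmain}
Suppose that $\Sigma$ is globally time-backwards ADR, and that the initial-Dirichlet problem for $L$ is BMO-solvable in $\Omega$. Let $Q_0=Q_{r_0}(\bx_0)$, where $\bx_0\in\Sigma$ and $0<r_0<R(\bx_0)$, and let $\bY\in\Omega\setminus4Q_0$. Then $\hm^{\bY}\in$ weak-$A_\infty(Q_0\cap\Sigma)$. That is, for every surface cube $\Delta=Q\cap\Sigma$ with $2Q\subset Q_0$, and every Borel set $F\subset\Delta$,
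\begin{equation}\label{goal}
\hm^{\bY}(F)\le C\left(\frac{\sigma(F)}{\sigma(\Delta)}\right)^{\theta}\hm^{\bY}(2\Delta).
\end{equation}
The constants $C,\theta>0$ depend only on $n$, $\lambda$, $C_0$ and the constants in Definition \ref{defadr}.
\end{theorem}

\begin{remark}
The statement in \cite{GH2} also requires that $T_{min}=-\infty$ when $R_0=\infty$. We have no need of this. Moreover, the term $\delta\,\partial_tu$ may be deleted from \eqref{carleson} (Remark \ref{rgrad}), and our argument also reproves the Bennewitz--Lewis criterion in this setting (Remark \ref{rBL}).
\end{remark}

\begin{remark}
We describe the idea, and its sources. Given a set $F$ of small surface measure, we build continuous functions $1_F\le f_1\le\dots\le f_N\le 1$ such that $f_{k+1}=1$ on each surface cube in which the support of $f_k$ has appreciable density. Such sequences are used twice. First, their averages have small BMO norm, and testing \eqref{carleson} on them shows that sets of low density have small parabolic measure from a nearby pole. It follows that the solutions $u_k$ with data $f_k$ satisfy $u_k\le1/4$ wherever $u_{k+1}=1/2$. The maximum principle then gives $u_k\le u_{k+1}/2$ on all of $\{u_{k+1}<1/2\}$, and iterating this inequality yields \eqref{goal}.

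Testing on data of small BMO norm is the idea of \cite{DKP}. Comparing the value of a solution at the pole with its value near a touching point comes from \cite{HLe,GH2}. Our sequences are close relatives of the good $\varepsilon_0$-covers of \cite{KKoPT,KKiPT}, and of the constructions of BMO functions in \cite{GJ}. The sublevel set step is modeled on the stopping time proof of the John--Nirenberg inequality for continuous martingales. We have not seen it used in the present context.
\end{remark}

The rest of this section fixes notation. Section \ref{s2} recalls three classical facts, and derives from them two known estimates for parabolic measure. Section \ref{s3} contains the proof of Theorem \ref{tmain}.

\medskip

\noindent{\bf Notation and Definitions.}
Points of $\ree$ are written $\bX=(X,t)$, $\bY=(Y,s)$, with lower case letters for boundary points. The infimum and supremum of the time coordinate on $\Omega$ are $T_{min}$ and $T_{max}$; either may be infinite. Constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on the parameters listed in Theorem \ref{tmain}.

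\begin{definition}[{\bf Parabolic cubes}]
Distances are measured in the metric given by
\[
\|(X,t)\|:=\max\big(|X_1|,\dots,|X_n|,|t|^{1/2}\big).
\]
(In \cite{GH2}, $\delta$ and $R_0$ are defined with a comparable norm. This makes no difference below.) The cube $Q_r(\bX)$, of length $r$, is the open ball of radius $r$ about $\bX$ in this metric, and $MQ_r(\bX):=Q_{Mr}(\bX)$. Its parts strictly before and strictly after the time of $\bX$ are $Q^-_r(\bX)$ and $Q_r^+(\bX)$.
\end{definition}

\begin{definition}[{\bf Parts of the boundary}]
A point $\bx\in\pom$ is \emph{singular} if $Q_r^-(\bx)\subset\Omega$ and $Q_r^+(\bx)\cap\Omega=\emptyset$ for some $r>0$. The other points of $\pom$ form the \emph{essential boundary} $\eo$, and $\delta(\bX):=\dist(\bX,\eo)$. A point of $\eo$ at which this distance is attained is a \emph{touching point} for $\bX$.

The \emph{quasi-lateral boundary} $\Sigma$ is obtained from $\pom$ by deleting the singular points at time $T_{max}$, and the points $\bx$ at time $T_{min}$ for which some $Q_r^+(\bx)$ lies in $\Omega$. Both deleted sets are relatively open, so $\Sigma$ is closed. Its surface measure is $d\sigma:=d\mathcal H^{n-1}|_{\Sigma_s}\,ds$, where $\Sigma_s$ is the slice of $\Sigma$ at time $s$. A \emph{surface cube} is a set $\Delta=\Delta_r(\bx):=Q_r(\bx)\cap\Sigma$ with $\bx\in\Sigma$ and $0<r<R_0$. We write $M\Delta:=Q_{Mr}(\bx)\cap\Sigma$, and
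\[
\|f\|_{BMO}:=\sup_\Delta\frac1{\sigma(\Delta)}\int_\Delta|f-f_\Delta|\,d\sigma,
\]
where $f_\Delta$ is the mean of $f$ on the surface cube $\Delta$.
\end{definition}

\begin{definition}[{\bf Time-backwards ADR}]\label{defadr}
The set $\Sigma$ is \emph{ADR} if
\[
M_0^{-1}r^{n+1}\le\sigma\big(\Delta_r(\bx)\big)\le M_0\,r^{n+1}
\]
for all surface cubes. It is \emph{globally time-backwards ADR} if, in addition, for some $c_0>0$,
\begin{equation}\label{tbadr}
\sigma\big(\Sigma\cap Q^-_r(\bx)\big)\geq c_0\,r^{n+1},\qquad \bx\in\Sigma,\quad 0<r<R(\bx).
\end{equation}
\end{definition}

\begin{remark}\label{rgeom}
These are the standing hypotheses of \cite[Section 3]{GH2}. We note three immediate consequences.

(i) The bound $\sigma(\Sigma\cap Q_r(\bX))\lesssim r^{n+1}$ holds for all $\bX\in\ree$ and $r>0$. Indeed, one re-centers the cube if $2r<R_0$, and otherwise covers $\Sigma$ by boundedly many surface cubes of length $R_0/2$.

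(ii) If $\bx\in\pom$ lies in $\Sigma$ or has time $T_{min}$, then no $Q_r^-(\bx)$ is contained in $\Omega$; for times later than $T_{min}$ this follows from \eqref{tbadr}. Thus $\eo=\Sigma\cup(\pom\cap\{t=T_{min}\})$ is the usual parabolic boundary. It is closed, and contains $\pom\cap\{t<T_{max}\}$.

(iii) If $\bx\in\Sigma$ and $r<R(\bx)$, then $Q_r(\bx)\subset\{t>T_{min}\}$. Every $\bz\in\eo\cap Q_r(\bx)$ therefore lies in $\Sigma$, and it satisfies $R(\bz)\geq R(\bx)/2$.
\end{remark}

\begin{definition}[{\bf Parabolic measure}]
Solutions are continuous weak solutions. In view of Remark \ref{rgeom}(ii), solvability of the continuous Dirichlet problem means that for each $f\in C_c(\eo)$ there is a solution $u_f\in C(\Omega\cup\eo)$ which equals $f$ on $\eo$ and tends to $0$ at infinity. The maximum principle and the Riesz representation theorem give
\[
u_f(\bX)=\int_{\eo} f\,d\hm^{\bX},\qquad \bX\in\Omega,
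\]
where $\hm^{\bX}$ is a positive Borel measure of mass at most $1$. (In \cite{GH2} any missing mass is placed at infinity.) All our data will be compactly supported in $\Sigma\cap\{t>T_{min}\}$, and extended by zero to $\eo$. For such $f$, the function $u_f$ is the solution appearing in \eqref{carleson}.
\end{definition}

\section{Preliminaries}\label{s2}

Extend $A$ by the identity matrix outside $\Omega$. We shall use the following classical facts.

\smallskip

\noindent\emph{Maximum principle.} Let $T\le\infty$, and let $Lw=0$ in an open set $D\subset\{t<T\}$. If $\limsup w\le0$ at each point of $\partial D\cap\{t<T\}$, and also at infinity when $D$ is unbounded, then $w\le0$ in $D$. No regularity of $D$ is needed: for $\varepsilon>0$ and $T'<T$, the set $\{w\geq\varepsilon\}\cap\{t\le T'\}$ is compact in $D$, so the energy inequality applies to $(w-\varepsilon)_+$. Unless otherwise stated, we take $T=T_{max}$.

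\smallskip

\noindent\emph{Local boundedness} \cite{M,AS}. If $Lw=0$ in an open set containing $\bZ$ and $Q_h^-(\bZ)$, then
\begin{equation}\label{moser}
|w(\bZ)|^2\lesssim h^{-n-2}\iint_{Q_h^-(\bZ)}|w|^2 .
\end{equation}

\noindent\emph{Gaussian bounds} \cite{A}. The fundamental solution $\Gamma(\bX,\bY)$ of $L$ solves the equation in the variable $\bX\neq\bY$. It vanishes for $t\le s$, and for $t>s$ it satisfies
\begin{equation}\label{gauss}
c\,(t-s)^{-n/2}e^{-C|X-Y|^2/(t-s)}\le\Gamma(\bX,\bY)\le C\,(t-s)^{-n/2}e^{-c|X-Y|^2/(t-s)} .
\end{equation}
In particular, $\Gamma(\bX,\bY)\lesssim\|\bX-\bY\|^{-n}$.

\smallskip

Both parts of the next lemma are known. Part (a) is the usual comparison with the fundamental solution. Part (b) is Bourgain's argument \cite{B}, iterated; compare \cite{GH1,HHK}. We include the proofs so that nothing is borrowed from \cite{GH1,GH2}.

\begin{lemma}\label{lK}
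For every sufficiently large $K\geq4$, depending only on $n,\lambda,M_0,c_0$, the following hold for all $\bx\in\Sigma$, $0<r<R(\bx)$ and $\bX\in\Omega$.
\begin{enumerate}
\item[(a)] If $\|\bX-\bx\|\geq Kr$, then $\hm^{\bX}(\Delta_r(\bx))\le 1/20$.
\item[(b)] If $\|\bX-\bx\|\le r/K$, then $\hm^{\bX}(\Delta_r(\bx))\geq 1-1/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $\bx=0$, and omit the center from the notation.

(a) Let $\bZ:=(0,-4r^2)$, so that $r^n\Gamma(\cdot,\bZ)\gtrsim1$ on $Q_r$ by \eqref{gauss}. Let $f\in C_c(\Delta_r)$ with $0\le f\le1$. The maximum principle with $T=-r^2$ shows that $u_f=0$ for $t\le-r^2$. The maximum principle in $\Omega\cap\{t>-r^2\}$ then gives $u_f\le Cr^n\Gamma(\cdot,\bZ)$. Taking the supremum over $f$, we obtain
\begin{equation}\label{upper}
\hm^{\bX}(\Delta_r)\lesssim r^n\,\Gamma(\bX,\bZ),\qquad \bX\in\Omega .
\end{equation}
If $\|\bX\|\geq Kr$, the right side is at most $C(K-2)^{-n}$.

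(b) Take $\phi\in C_c(\Delta_r)$ with $0\le\phi\le1$ and $\phi=1$ on $\Delta_{r/2}$. Set $w:=1-u_\phi$ and $m(\rho):=\sup_{\Omega\cap Q_\rho}w\le 1$. Since $\hm^{\bX}(\Delta_r)\geq1-w(\bX)$, it suffices by iteration to find constants $a,\kappa\in(0,1)$ and $M>1$ such that
\begin{equation}\label{decay}
m(a\rho)\le(1-\kappa)\,m(M\rho)\qquad\text{whenever } M\rho<r/2 .
\end{equation}
For $a<1/2$, the slab $Q_\rho^-\cap\{t\geq-(2a\rho)^2\}$ is covered by $Ca^{-n}$ cubes of length $a\rho$, so its $\sigma$-measure is at most $Ca\rho^{n+1}$. By \eqref{tbadr}, we may thus fix $a$ so that $G:=\Sigma\cap Q_\rho\cap\{t<-(2a\rho)^2\}$ has $\sigma(G)\approx\rho^{n+1}$. The potential
\[
v(\bX):=\rho^{-1}\int_G\Gamma(\bX,\by)\,d\sigma(\by)
\]
is a solution in $\Omega$. For suitable constants $c_1,C_1$, and $M$ large, it satisfies
\[
v\le C_1\ \text{ everywhere},\qquad v\geq 2c_1\ \text{ in }Q_{a\rho},\qquad v\le c_1\ \text{ outside }Q_{M\rho}.
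\]
The first bound follows from $\Gamma(\bX,\by)\lesssim\|\bX-\by\|^{-n}$ and Remark \ref{rgeom}(i), on summing over dyadic annuli about $\bX$. The second follows from the lower bound in \eqref{gauss}, as the time lag is at least $3(a\rho)^2$. The third holds because $v\lesssim(M-1)^{-n}$ outside $Q_{M\rho}$.

Since $w=0$ on $\Delta_{r/2}$, the maximum principle in $\Omega\cap Q_{M\rho}$ gives
\[
w\le m(M\rho)\big(1+(c_1-v)/C_1\big).
\]
Restricting to $Q_{a\rho}$, we obtain \eqref{decay} with $\kappa=c_1/C_1$.
\end{proof}

\section{Proof of Theorem \ref{tmain}}\label{s3}

Fix $K$ as in Lemma \ref{lK}. We need an elementary covering lemma, and one consequence of BMO-solvability.

\begin{lemma}\label{lchain}
For each $\eta\in(0,1)$ there is $\Lambda=\Lambda(\eta,n,M_0)\geq2$ with the following property. Let $\rho>0$, let $N\geq1$ be an integer, and let $E\subset\Sigma$ be compact, with $\sigma(E)<(\Lambda^{-N}\rho)^{n+1}$. Then there are continuous functions $f_1,\dots,f_N:\Sigma\to[0,1]$, equal to $1$ on $E$, whose supports $S_k$ lie in $\{\dist(\cdot,E)<\rho\}$, such that for $1\le k<N$,
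\begin{enumerate}
\item $f_{k+1}=1$ on $S_k$;
\item $f_{k+1}=1$ on every surface cube $\Delta$ with $\sigma(S_k\cap\Delta)>\eta\,\sigma(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{claim}\label{claim}
There is $\eta\in(0,1)$, depending only on the parameters in Theorem \ref{tmain}, with the following property. Let $\bX\in\Omega$ have a touching point $\hx\in\Sigma$ with $2K\delta(\bX)<R(\hx)$, and set $\Delta_{\bX}:=\Delta_{2K\delta(\bX)}(\hx)$. Then for compact $S\subset\Sigma$,
\[
\sigma(S\cap\Delta_{\bX})\le\eta\,\sigma(\Delta_{\bX})\quad\Longrightarrow\quad\hm^{\bX}(S)\le1/4 .
\]
\end{claim}

We first deduce the theorem, and then prove the claim and the lemma.

\begin{proof}[Proof of Theorem \ref{tmain}]
Take $\eta$ from Claim \ref{claim}, and the corresponding $\Lambda$ from Lemma \ref{lchain}. Let $r\le r_0/2$ be the length of $Q$, and put $\rho:=r/(4K^2)$. By Remark \ref{rgeom}(iii),
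\begin{equation}\label{adm}
\bz\in\Sigma\quad\text{and}\quad r<R(\bz),\qquad\text{for every }\bz\in\eo\cap Q_0 .
\end{equation}
The cube $\Delta$ is covered by boundedly many surface cubes $\Delta_\rho(\by)$ with $\by\in\Delta$. By this and the inner regularity of $\hm^{\bY}$, it suffices to prove \eqref{goal} for a compact subset $F$ of one such $\Delta_\rho(\by)$. Note that $Q_{4K\rho}(\by)\subset2Q\subset Q_0$.

Suppose that $N\geq1$ is an integer with
\begin{equation}\label{Ncond}
\sigma(F)<(\Lambda^{-N}\rho)^{n+1}.
\end{equation}
Apply Lemma \ref{lchain} to $F$, and put $u_k:=u_{f_k}$. Each $S_k$ lies in $\Delta_{2\rho}(\by)\subset2\Delta$, so Lemma \ref{lK}(a) gives
\begin{equation}\label{far}
u_k\le1/20\quad\text{in }\Omega\setminus Q_{2K\rho}(\by),\qquad 1\le k\le N.
\end{equation}
We show that for $1\le k<N$,
\begin{equation}\label{key}
u_k\le\tfrac12\,u_{k+1}\qquad\text{in }\ D:=\big\{\bX\in\Omega:\ u_{k+1}(\bX)<\tfrac12\big\}.
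\end{equation}

Both functions vanish at infinity, so by the maximum principle we need only check the inequality on $\partial D\cap\{t<T_{max}\}$. At a point of this set lying on $\pom$, hence on $\eo$, we have $f_{k+1}\le1/2$, and so $f_k=0$ by Lemma \ref{lchain}(1). At a point $\bX\in\partial D\cap\Omega$ we have $u_{k+1}(\bX)=1/2$. By \eqref{far}, $\delta(\bX)\le\|\bX-\by\|<2K\rho$. Thus a touching point $\hx$ lies in $Q_{4K\rho}(\by)$, and \eqref{adm} gives $\hx\in\Sigma$ and $2K\delta(\bX)<r<R(\hx)$. Lemma \ref{lK}(b) now shows that $\hm^{\bX}(\Delta_{\bX})>1/2=u_{k+1}(\bX)$, so $f_{k+1}$ is not identically $1$ on $\Delta_{\bX}$. By Lemma \ref{lchain}(2), $\sigma(S_k\cap\Delta_{\bX})\le\eta\,\sigma(\Delta_{\bX})$, and Claim \ref{claim} yields
\[
u_k(\bX)\le\hm^{\bX}(S_k)\le\tfrac14=\tfrac12\,u_{k+1}(\bX).
\]
This proves \eqref{key}.

By \eqref{far}, we may apply \eqref{key} at the point $\bY$ for every $k<N$. Hence
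\[
\hm^{\bY}(F)\le u_1(\bY)\le2^{1-N}u_N(\bY)\le2^{1-N}\hm^{\bY}(2\Delta).
\]
The resulting bound for $\hm^{\bY}(F)$ is trivial when $N\le0$, so it holds for every integer $N$ satisfying \eqref{Ncond}. If $\sigma(F)=0$, let $N\to\infty$. Otherwise take the largest such $N$, and define $\theta>0$ by $\Lambda^{(n+1)\theta}=2$. Then
\[
2^{1-N}=4\,\Lambda^{-(N+1)(n+1)\theta}\le4\big(\sigma(F)/\rho^{n+1}\big)^\theta .
\]
Since $\rho^{n+1}\approx\sigma(\Delta)$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Write $d:=\delta(\bX)$ and $\rho:=d/(2K)$, and set
\[
E:=\{\by\in S:\ d/K\le\|\by-\hx\|\le Kd\}.
\]
By Lemma \ref{lK}(a) with $r=d/K$, and Lemma \ref{lK}(b) with $r=Kd$,
\begin{equation}\label{annulus}
\hm^{\bX}(S)\le\hm^{\bX}(E)+2/20 .
\end{equation}
Let $N\geq2$ be an integer, to be chosen. We have $\sigma(E)\lesssim\eta\rho^{n+1}$. So if $\eta$ is small enough in terms of $N$, we may apply Lemma \ref{lchain} to $E$, with $1/N$ as the density parameter. Put
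\[
f:=\frac1N\sum_{k=1}^Nf_k,\qquad u:=u_f .
\]
Then $1_E\le f\le1$, and $f$ is supported in $\Delta_{\bX}\setminus\Delta_\rho(\hx)$. Moreover,
\begin{equation}\label{bmo}
\|f\|_{BMO}\le4/N .
\end{equation}
To see this, fix a surface cube $\Delta$. Let $j$ be the first index with $\sigma(S_j\cap\Delta)>\sigma(\Delta)/N$, or $j=N$ if there is none. For $k<j$ the mean of $f_k$ on $\Delta$ is at most $1/N$, while for $k>j$ we have $f_k=1$ on $\Delta$. Thus $f-(N-j)/N$ is non-negative on $\Delta$, with mean at most $2/N$, and \eqref{bmo} follows.

We compare $u(\bX)$ with the value of $u$ at a point of the straight segment from $\hx$ to $\bX$. Let
\[
\tau:=1/(2K^2),\qquad h:=\tau^2d/4,\qquad \bX':=\hx+\tau^2(\bX-\hx).
\]
Since $\|b\bZ\|\le\sqrt b\,\|\bZ\|$ for $0\le b\le1$,
\[
\|\bX'-\hx\|\le\tau d=\rho/K,\qquad\|\bX'-\bX\|\le\sqrt{1-\tau^2}\,d\le d-2h .
\]
The box $P:=Q_{d-h}(\bX)\cap\{t<T_{max}\}$ contains $\bX$, and misses $\pom$ by Remark \ref{rgeom}(ii). Hence $P\subset\Omega\cap Q_{2d}(\hx)$, and $\delta\geq h\approx d$ on $P$. The time coordinate of $\bX'$ is less than $T_{max}$, so $P$ also contains $\bX'$, $Q_h^-(\bX')$ and $Q_h^-(\bX)$. Let $u_P$ be the mean of $u$ on $P$. We apply \eqref{moser} to $u-u_P$ at $\bX$ and at $\bX'$, then Poincar\'e's inequality on $P$, and finally \eqref{carleson} and \eqref{bmo}:
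\begin{equation}\label{osc}
\begin{split}
|u(\bX)-u(\bX')|^2&\lesssim d^{-n-2}\iint_P|u-u_P|^2\\
&\lesssim d^{-n-2}\iint_P\big(d^2|\nabla u|^2+d^4|\partial_tu|^2\big)\\
&\lesssim d^{-n-1}\iint_{\Omega\cap Q_{2d}(\hx)}\big(|\nabla u|^2+|\delta\,\partial_tu|^2\big)\,\delta\ \lesssim\ N^{-2}.
\end{split}
\end{equation}
The implicit constants do not depend on $N$ or $\eta$. Fix $N$ so large that \eqref{osc} gives $|u(\bX)-u(\bX')|\le1/20$; this determines $\eta$. Since $f$ vanishes on $\Delta_\rho(\hx)$, Lemma \ref{lK}(b) gives $u(\bX')\le1/20$. Therefore $\hm^{\bX}(E)\le u(\bX)\le2/20$, and \eqref{annulus} yields $\hm^{\bX}(S)\le4/20<1/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lchain}]
If $E$ is empty, take $f_k=0$. Otherwise, set $\rho_k:=\Lambda^{k-N}\rho$, and call a compact set $H\subset\Sigma$ \emph{$k$-small} if
\[
\sigma(H)<\rho_k^{n+1}\qquad\text{and}\qquad\max_H\,\dist(\cdot,E)<\rho_k .
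\]
The set $S_0:=E$ is $0$-small. Given a $k$-small set $S_k$, it suffices to construct $f_{k+1}$ satisfying (1) and (2), with $(k+1)$-small support.

By ADR, the surface cubes appearing in (2) have bounded lengths. Vitali's lemma provides a countable disjoint subfamily $\{\Delta^i\}$, with lengths $r_i$, such that each of those cubes is contained in $\bigcup_i5\Delta^i$. Then
\begin{equation}\label{vitali}
\sum_ir_i^{n+1}\le M_0\sum_i\sigma(\Delta^i)\le M_0\,\eta^{-1}\sigma(S_k)\le M_0\,\eta^{-1}\rho_k^{n+1}.
\end{equation}
Let $H:=S_k\cup\bigcup_i\overline{5\Delta^i}$. Each $\Delta^i$ meets $S_k$, and $r_i\to0$ if the family is infinite, so $H$ is compact. By \eqref{vitali} and Remark \ref{rgeom}(i), $\sigma(H)\lesssim\eta^{-1}\rho_k^{n+1}$. Also, on $H$,
\[
\dist(\cdot,E)\le\rho_k+6\sup_i r_i\lesssim\eta^{-1/(n+1)}\rho_k .
\]
Thus $H$ is $(k+1)$-small, if $\Lambda:=C\eta^{-1/(n+1)}$ with $C=C(n,M_0)$ large. The inequalities defining smallness are strict, so the closed $\nu$-neighborhood of $H$ in $\Sigma$ is also $(k+1)$-small for some $\nu>0$. Take $f_{k+1}:=\big(1-\dist(\cdot,H)/\nu\big)_+$.
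\end{proof}

The proof of Theorem \ref{tmain} is complete. We close with three variants of the argument.

\begin{remark}\label{rgrad}
The time derivative in \eqref{carleson} is not needed. Write the box in \eqref{osc} as $P=B\times I$. Choose $\psi\in C_c^\infty(B)$ with $\int\psi=1$ and $|\psi|+d|\nabla\psi|\lesssim d^{-n}$, and let $\mu(t):=\int u(X,t)\psi(X)\,dX$. The equation gives $\mu'=-\int A\nabla u\cdot\nabla\psi\,dX$, so the oscillation of $\mu$ on $I$ is at most $Cd^{-n-1}\iint_P|\nabla u|$. Together with Poincar\'e's inequality on each time slice, this gives the standard bound $\iint_P|u-u_P|^2\lesssim d^2\iint_P|\nabla u|^2$, which may be used in the second line of \eqref{osc}.
\end{remark}

\begin{remark}
In \cite[Section 3]{GH2}, estimate \eqref{carleson} is invoked only for data supported in $\{T_{min}<t<T_{max}\}$. Such data suffice here too. In the proof of Claim \ref{claim}, write $\bX=(X,t)$ and $\ell:=\varepsilon d$, with $0<\varepsilon<1/(2K)$. By the maximum principle, $\hm^{\bX}$ gives no mass to the part of $\Sigma$ later than $t$. The points $(y,s)\in E$ with $t-\ell^2<s\le t$ satisfy $|X-y|\geq d$, and are covered by $C\varepsilon^{-n}$ surface cubes of length $\ell$ centered at such points. By \eqref{upper} and \eqref{gauss}, their total $\hm^{\bX}$-measure is at most $C\varepsilon^{-n}e^{-c/\varepsilon^2}\le1/20$, for a small fixed $\varepsilon$. Replace $E$ by $E\cap\{s\le t-\ell^2\}$, and apply Lemma \ref{lchain} with $\ell$ in place of $\rho$. Then $f$ is supported in $\{s<t\}$, and the rest of the proof gives $\hm^{\bX}(S)\le5/20=1/4$.
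\end{remark}

\begin{remark}\label{rBL}
Suppose that, instead of BMO-solvability, we assume the local ampleness condition of \cite{BL,GH1}: there are $K_1\geq2$ and $\eta_0,\beta\in(0,1)$ such that $\hm^{\bX}(F)\geq\beta$ for every Borel set $F$ occupying at least the fraction $1-\eta_0$ of $\Sigma\cap Q_{K_1\delta(\bX)}(\bX)$ in surface measure. The proof of Lemma \ref{lK} works with $\beta/4$ in place of $1/20$; take a corresponding $K\geq K_1$. By ADR and passage to complements, ampleness gives Claim \ref{claim} with $1-\beta$ in place of $1/4$. The proof of \eqref{key}, at the level $1-\beta/2$ rather than $1/2$, then shows that
\[
u_k\le\frac{1-\beta}{1-\beta/2}\,u_{k+1}\qquad\text{in }\{u_{k+1}<1-\beta/2\},
\]
and \eqref{goal} follows as before. This is the Bennewitz--Lewis criterion for globally time-backwards ADR boundaries.
\end{remark}

\end{document}
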